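\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Weak convergence rates for Euler-type approximations of stochastic evolution equations with non-globally monotone nonlinearities and nondegenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
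\maketitle

\begin{abstract}
Essentially sharp weak convergence rates for Euler-type approximations of semilinear stochastic evolution equations (SEEs) with nonlinear diffusion coefficients are known for globally Lipschitz coefficients and for certain monotone drifts. These results exclude the stochastic Burgers and Navier--Stokes equations. In this article we prove that, under a mild nondegeneracy condition on the noise, the rate of the globally Lipschitz theory holds for every parabolic SEE whose coefficients have polynomially growing derivatives and whose solution has finite moments. We use no monotonicity, no exponential integrability and no moment bound for the scheme, and the scheme is not tamed. In particular, the linear-implicit and exponential Euler methods have weak order $\frac12-\eps$ for the Burgers equation with nonlinear multiplicative space-time white noise. They have order $\frac34-\eps$ for the corresponding Kuramoto--Sivashinsky and Cahn--Hilliard--Cook equations, and order $1-\eps$ for the two-dimensional Navier--Stokes equations with multiplicative noise of linear growth. Without nondegeneracy, every polynomial rate can fail. The key ingredient is a weak error estimate whose constant depends polynomially, rather than exponentially, on the Lipschitz constants of the coefficients.
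\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This article concerns the weak error of time discretizations of parabolic stochastic evolution equations (SEEs) with only locally Lipschitz coefficients. We begin with what is known.

For coefficients with globally bounded derivatives, Debussche~\cite{D11} obtained the essentially sharp weak rate under a condition which nearly forces the diffusion coefficient to be affine. This condition was removed by Conus, Jentzen \& Kurniawan~\cite{CJK} for spectral Galerkin approximations and by Jentzen \& Kurniawan~\cite{JK} for Euler-type approximations. Hefter et al.~\cite{HJK} and Br\'ehier \& Debussche~\cite{BD} treated diffusion coefficients of Nemytskii type. In all these works the weak order is twice the strong order. Weak rates are also available for one-sided Lipschitz drifts such as that of the Allen--Cahn equation; see \cite{BG,CH} for additive noise and \cite{BP,CLW,ZZC2} for multiplicative noise.

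Many SEEs from fluid mechanics and pattern formation are neither globally Lipschitz nor monotone, and much less is known for them. The Cahn--Hilliard--Cook equation with additive noise is treated in \cite{BCW}. For the Burgers equation, Br\'ehier, Cox \& Millet~\cite{BCM} found the weak rate of spectral Galerkin approximations with additive trace-class noise, and they posed time discretization and space-time white noise as open questions. The subsequent articles \cite{LXZ} (finite elements) and \cite{ZZC1} (Galerkin approximations with white or rougher noise) again concern additive noise. For the Navier--Stokes equations with additive noise, Wasserstein bounds of non-sharp order are proved in \cite{GM}, and the survey \cite[Section~4.4.1]{BPW} describes the weak error analysis as open. We know of no essentially sharp weak rate in the literature for any of these equations with a nonlinear diffusion coefficient.

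The obstacle is common to these equations. The usual proof differentiates the solution with respect to its initial value, and the derivative grows exponentially in the local Lipschitz constant along the trajectory. One therefore needs exponential moments, which depend on the particular equation and are in general unavailable for unbounded diffusion coefficients. We show that for nondegenerate noise ordinary moments suffice, whatever the structure of the nonlinearity.

We work in the following setting. Let $U$ be a separable real Hilbert space and let $W$ be a cylindrical Wiener process on $U$ with respect to a normal filtration $(\F_t)_{t\ge0}$. Let $(E,\|\cdot\|)$ be a separable real Banach space which is isomorphic to a closed subspace of an $L^{p_0}$-space for some even integer $p_0\ge2$. Hilbert spaces and Sobolev spaces $H^{s,p_0}$ are examples. Let $A$ generate a bounded analytic $C_0$-semigroup on $E$. Let $E_r$, $r\in[-1,1]$, be the associated spaces with norms $\|x\|_r=\|(1-A)^rx\|$, and let $\G_r$ be the space of radonifying operators from $U$ to $E_r$. (If $E$ is a Hilbert space, these are the Hilbert--Schmidt operators.) Fix $T>0$, $c,q\ge1$, and exponents
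\[
\theta\in(0,1),\qquad \gamma\in[0,\theta],\qquad 0\le a<\min\{1-\theta,\tfrac{1-\gamma}{2}\}.
\]
Let $\xi\in E_a$, $F\in C^5(E,E_{-\theta})$ and $B\in C^5(E,\G_{-\gamma/2})$. We consider the SEE
\begin{equation}\label{eq:SEE}
dX_t=[AX_t+F(X_t)]\,dt+B(X_t)\,dW_t,\qquad t\in[0,T],\qquad X_0=\xi,
\end{equation}
under the following three conditions.
\begin{enumerate}
\item[(G)] \emph{Polynomial growth.} For $x\in E$ and $0\le j\le5$ we have $\|F^{(j)}(x)\|+\|B^{(j)}(x)\|\le c(1+\|x\|)^q$, in the operator norms corresponding to the spaces above. For $x\in E_a$ we have $\|F(x)\|_{-\gamma}\le c(1+\|x\|_a)^q$.
\item[(N)] \emph{Nondegeneracy.} For all $x,v\in E$ with $\|v\|\le1$ and all $\eps\in(0,1]$ there exists $w\in U$ with
\[
\|B(x)w-v\|_{-\theta}\le\eps,\qquad \|w\|_U\le c\,\eps^{-q}(1+\|x\|)^q .
\]
\item[(M)] \emph{Moments.} Equation \eqref{eq:SEE} has a continuous adapted $E$-valued mild solution $X$, and $\E\sup_{t\le T}\|X_t\|^p<\infty$ for all $p<\infty$.
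\end{enumerate}
The reader may think of $\theta=\gamma$ and $a=0$, in which case the second part of (G) follows from the first. For $N\in\N$ and $h=T/N$ we define
\begin{equation}\label{eq:scheme}
Y_0=\xi,\qquad Y_{n+1}=S_h\Big(Y_n+hF(Y_n)+\int_{nh}^{(n+1)h}B(Y_n)\,dW_s\Big).
\end{equation}
The choice $S_h=(1-hA)^{-1}$ gives the linear-implicit Euler method and $S_h=e^{hA}$ gives the exponential Euler method. More generally, $(S_h)$ may be any family as in Subsection~\ref{sec:S}, which allows a simultaneous spectral Galerkin discretization.

\begin{theorem}\label{thm:main}
Assume \textup{(G)}, \textup{(N)} and \textup{(M)}, and let $\eps>0$.
\begin{enumerate}[\rm(i)]
\item There exists $C$ such that for all $N\in\N$ and all bounded $\varphi\in C^5(E,\R)$ with bounded derivatives,
\[
\big|\E\varphi(X_T)-\E\varphi(Y_N)\big|\le C\,\|\varphi\|_{C^5}\,N^{-(1-\gamma-\eps)} .
\]
\item Let $\varphi\in C^5(E,\R)$ and $q'\ge1$ satisfy $\sup_x(1+\|x\|)^{-q'}\|D^j\varphi(x)\|<\infty$ for $0\le j\le5$, and let $0<\kappa\le\eps/(2q')$. There exists $C$ such that for all $N\in\N$,
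\[
\big|\E\varphi(X_T)-\E\big[\varphi(Y_N)\mathbf 1_{\{\|Y_N\|\le N^\kappa\}}\big]\big|\le C\,N^{-(1-\gamma-\eps)} .
\]
\end{enumerate}
\end{theorem}

Several comments are in order. The exponent $1-\gamma-\eps$ is the one proved in \cite{JK} for coefficients with bounded derivatives and $\gamma\le\frac12$. Here all $\gamma<1$ are allowed, and the exponent $1-\gamma$ cannot be increased (Subsection~\ref{sec:sharp}). The scheme is that of \cite{JK}, without modification. Its moments may diverge as $N\to\infty$ when $F$ grows superlinearly \cite{Bec}, which is the reason for the cutoff in (ii).

Condition (N) says that $B(x)$ has dense range, at polynomial cost. It allows the spectrum of the noise to decay at any polynomial speed. It does exclude noise acting on finitely many modes of an infinite-dimensional system, and diffusion coefficients which vanish somewhere. Thus Theorem~\ref{thm:main} does not contain the result of \cite{JK}. Some condition of this kind is unavoidable: Proposition~\ref{prop:counter} gives an equation in $\R^4$ which satisfies (G) and (M) and has no polynomial weak rate at all.

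We now describe the proof. The central result is Theorem~\ref{thm:bounded}. It states that if the coefficients and their derivatives are bounded by $L$, then the weak error is at most $CL^MN^{-\rho}$ for every $\rho<1-\gamma$. A Gronwall argument would give $\exp(CL^M)$ in place of $CL^M$. With a polynomial constant we can truncate the coefficients at radius $N^\kappa$ for a small $\kappa>0$, and by (M) the solution almost never sees the truncation. To show that the scheme rarely sees it either, we apply the weak error estimate itself to cutoff functions (Section~\ref{sec:general}).

The polynomial constant comes from Section~\ref{sec:kolm}. On a time window of length $\tau\approx L^{-2/(1-\theta)}$ the linearized equation is close to the linear semigroup. By (N), a shift of the noise of size polynomial in $L$ then cancels most of any perturbation of the initial value. For the transition operator $\mathcal P$ over one window this gives
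\[
|\mathcal P\psi|_{C^k}\le\tfrac12|\psi|_{C^k}+CL^M\|\psi\|_{C^{k-1}},\qquad k=1,\dots,5 .
\]
Since $\mathcal P$ contracts the supremum norm, these inequalities can be iterated over all $T/\tau$ windows without exponential loss.

Several ideas are taken from earlier work. Trading a derivative for a shift of the noise is the principle of the Bismut--Elworthy--Li formula \cite{EL}. Cancelling the perturbation only approximately is the idea behind the asymptotic strong Feller property of Hairer \& Mattingly~\cite{HM}. Gradient bounds which use nondegeneracy in place of exponential moments appear in Da Prato \& Debussche~\cite{DD}. Obtaining singular derivative estimates by Gaussian integration by parts at the discrete level is due to \cite{BD}. The comparison of the scheme with a semilinear integrated counterpart in Section~\ref{sec:bounded} is due to \cite{JK}. Discarding rare large trajectories goes back to Milstein \& Tretyakov~\cite{MT}.

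\subsection{Examples}

The next two corollaries are deduced from Theorem~\ref{thm:main} in Section~\ref{sec:examples}.

\subsubsection{Burgers, Kuramoto--Sivashinsky and Cahn--Hilliard--Cook equations}

Let $\T=\R/\mathbb Z$, $\xi\in C^1(\T)$, and let $\dot W$ be space-time white noise. Let $\sigma\in C^5(\R)$ be bounded with bounded derivatives and $\inf|\sigma|>0$. Consider
\begin{align}
\partial_tu&=\partial_x^2u-u\,\partial_xu+\sigma(u)\dot W,\label{eq:burgers}\\
\partial_tu&=-\partial_x^4u-\partial_x^2u-u\,\partial_xu+\sigma(u)\dot W,\label{eq:KS}\\
\partial_tu&=-\partial_x^4u+\partial_x^2(u^3-u)+\sigma(u)\dot W,\label{eq:CHC}
\end{align}
with $u_0=\xi$. In each case $A$ is the term of highest order.

\begin{corollary}\label{cor:1d}
Let $\varphi\in C^5(C(\T),\R)$ be bounded with bounded derivatives and let $\eps>0$. Then $|\E\varphi(u_T)-\E\varphi(Y_N)|$ is $O(N^{-(1/2-\eps)})$ for \eqref{eq:burgers} and $O(N^{-(3/4-\eps)})$ for \eqref{eq:KS} and \eqref{eq:CHC}.
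\end{corollary}

\subsubsection{Two-dimensional Navier--Stokes equations}

Let $\mathbb H^r$ be the space of divergence-free vector fields of mean zero in $H^r(\T^2;\R^2)$, and let $\Pi$ be the orthogonal projection onto $\mathbb H^0$. Let $U=L^2(\T^2;\R^2)$ and $\mathsf Q=(1-\Delta)^{-k/2}$ with $k>2$. Let $g\colon\R^2\to\R^{2\times2}$ be smooth with bounded derivatives of all positive orders, and assume that $g(y)$ is invertible with $\sup_y|g(y)^{-1}|<\infty$. An example is $g(y)=\sqrt{1+|y|^2}\,\mathrm{Id}$. For any viscosity $\mu>0$ consider
\begin{equation}\label{eq:NS}
du=\big[\mu\Delta u-\Pi(u\cdot\nabla u)\big]\,dt+\Pi\big[g(u)\,\mathsf Q\,dW\big],\qquad u_0=\xi\in\mathbb H^2 .
\end{equation}

\begin{corollary}\label{cor:NS}
Let $\varphi\in C^5(\mathbb H^1,\R)$ be bounded with bounded derivatives and let $\eps>0$. For \eqref{eq:NS} with $A=\mu\Delta$ we have $|\E\varphi(u_T)-\E\varphi(Y_N)|=O(N^{-(1-\eps)})$.
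\end{corollary}

\subsection{Notation}

We write $C^k_b$ for the bounded real $C^k$ functions on $E$ with bounded Fr\'echet derivatives. We set $|\psi|_{C^j}=\sup_x\|D^j\psi(x)\|$ and $\|\psi\|_{C^k}=\max_{0\le j\le k}|\psi|_{C^j}$. The symbol $O(b)$ denotes a quantity bounded in modulus by $Cb$.

The spaces $E_r$ are UMD spaces of type $2$. Hence, for $p\ge2$ and predictable $f$ and $g$,
\begin{equation}\label{eq:BDG}
\Big\|\int_0^t(f_s\,ds+g_s\,dW_s)\Big\|_{L^p(\P;E)}\le\int_0^t\|f_s\|_{L^p(\P;E)}\,ds+C_p\Big(\int_0^t\|g_s\|^2_{L^p(\P;\G_0)}\,ds\Big)^{1/2},
\end{equation}
and It\^o's formula holds for $C^2$ functions; see \cite{NVW} and \cite[Theorem~2.4]{BNVW}. Let $(e_i)$ be an orthonormal basis of $U$. For a bounded bilinear form $b$ on $E_r$ and $g,g'\in\G_r$ we write
\[
\tr b(g,g')=\sum_ib(ge_i,g'e_i)=\E\,b(gW_1,g'W_1).
\]
This trace and its partial sums are bounded by $\|b\|\,\|g\|_{\G_r}\|g'\|_{\G_r}$. We also use that, for $\alpha,\alpha'\in[0,1)$ and $t_l=l\delta$,
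\begin{equation}\label{eq:beta}
\sum_{l=0}^{n-1}\delta\,t_{n-l}^{-\alpha}\,t_{l+1}^{-\alpha'}\le C\,t_{n+1}^{1-\alpha-\alpha'} .
\end{equation}

\subsection{One-step operators}\label{sec:S}

Throughout, $S_h\colon E\to D(A)$, $h\in(0,T]$, are linear operators which commute with the semigroup and satisfy
\begin{equation}\label{eq:S}
\|S_h^n-e^{nhA}\|_{L(E)}\le\frac cn,\qquad\|AS_h^n\|_{L(E)}\le\frac c{nh},\qquad n\ge1,\ nh\le T .
\end{equation}
They extend to bounded operators from $E_{-1}$ to $E$. For $S_h=e^{hA}$, \eqref{eq:S} is clear. For $S_h=(1-hA)^{-1}$ it is classical (cf.\ \cite[Chapter~9]{Th}); it follows from the bounds $\|A^je^{tA}\|\le Ct^{-j}$ and the formula $S_h^n=\E\,e^{h\Gamma_nA}$, where $\Gamma_n$ has the Gamma distribution with mean and variance $n$.

Condition \eqref{eq:S} is preserved if $S_h$ is multiplied by uniformly bounded projections $\mathsf P_h$ which commute with $S_h$ and the semigroup and satisfy $\|(1-\mathsf P_h)(1-A)^{-1}\|\le Ch$. Indeed, then $\|(1-\mathsf P_h)e^{nhA}\|\le C/n$. In the examples above one may take the Fourier projection onto the eigenvalues of $-A$ up to $1/h$.

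\subsection{Setting with bounded coefficients}\label{sec:setting}

In Sections~\ref{sec:apriori}--\ref{sec:bounded} we replace (G) and (N) by the following conditions, in which $L\ge1$ is a parameter.
\begin{enumerate}
\item[(G$_L$)] $\|F^{(j)}(x)\|+\|B^{(j)}(x)\|\le L$ for $x\in E$ and $0\le j\le5$, and $\|F(x)\|_{-\gamma}\le L(1+\|x\|_a)^q$ for $x\in E_a$.
\item[(N$_L$)] For all $x,v\in E$ with $\|v\|\le1$ and all $\eps\in(0,1]$ there exists $w\in U$ with $\|B(x)w-v\|_{-\theta}\le\eps$ and $\|w\|_U\le L\eps^{-q}$.
\end{enumerate}
Equation \eqref{eq:SEE} then has a unique continuous mild solution $X$, and its moments are finite \cite[Section~6]{NVW}. The constants $C$ and $M$ may change from line to line. They depend on $E,A,T,\gamma,\theta,a,c,q,\|\xi\|_a$ and on the exponents $p,\rho$ in the statement at hand. \emph{They never depend on $L$, on a step size, or on a test function.}

\section{Strong a priori estimates for Euler-type approximations}\label{sec:apriori}

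In this section we write the scheme as a stochastic convolution and record elementary bounds for it.

\subsection{Setting}

Assume the setting in Subsection~\ref{sec:setting}. Let $h\in(0,T]$ and define $Y_n$ by \eqref{eq:scheme} for $nh\le T$. Put $n(t)=\lfloor t/h\rfloor$, $Z_t=Y_{n(t)}$, and
\[
K_t=S_h^{n(t)},\qquad K_{s,t}=S_h^{n(t)-n(s)}\,\mathbf 1_{\{n(s)<n(t)\}} .
\]
Then
\begin{equation}\label{eq:Z}
Z_t=K_t\xi+\int_0^tK_{s,t}\big(F(Z_s)\,ds+B(Z_s)\,dW_s\big).
\end{equation}

\subsection{Kernel estimates and moment bounds}

\begin{lemma}\label{lem:kernel}
Let $\alpha,\rho\ge0$ with $\alpha+\rho\le1$ and let $0\le s<t\le T$. Then $\|K_t-e^{tA}\|_{L(E)}\le Ch^\rho t^{-\rho}$ and
\[
\|K_{s,t}\|_{L(E_{-\alpha},E)}\le C(t-s)^{-\alpha},\qquad
\|K_{s,t}-e^{(t-s)A}\|_{L(E_{-\alpha},E)}\le Ch^\rho(t-s)^{-\alpha-\rho}.
\]
\end{lemma}

\begin{proof}
We prove the last bound. Let $m=n(t)-n(s)$. If $m=0$, then $t-s<h$ and the bound follows from $\|e^{(t-s)A}\|_{L(E_{-\alpha},E)}\le C(t-s)^{-\alpha}$. If $m\ge1$, then \eqref{eq:S} and the moment inequality for fractional powers give
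\[
\|(1-A)^\alpha(S_h^m-e^{mhA})\|\le Cm^{\alpha-1}(mh)^{-\alpha}\le Ch^\rho(mh)^{-\alpha-\rho}.
\]
Moreover, $|mh-(t-s)|\le h$ and $mh\ge(t-s)/2$, so that
\[
\|(1-A)^\alpha(e^{mhA}-e^{(t-s)A})\|\le Ch^\rho(t-s)^{-\alpha-\rho}.
\]
This proves the last bound, and the case $\rho=0$ gives the second one. The first holds because $K_t=K_{0,t}$ for $t\ge h$ and $K_t=\mathrm{Id}$ for $t<h$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $p\ge2$, $0\le m\le n\le T/h$ and $t\in(0,T]$. Then:
\begin{enumerate}[\rm(i)]
\item $\|Y_n-S_h^{n-m}Y_m\|_{L^p(\P;E)}\le CL\,((n-m)h)^{(1-\theta)/2}$;
\item $\|F(Y_n)\|_{L^2(\P;E_{-\gamma})}\le CL^{q+1}$;
\item for fixed $F$ and $B$, $Z_t\to X_t$ in $L^2(\P;E)$ as $h\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference in (i) is the part of the integral in \eqref{eq:Z}, with $t=nh$, over $[mh,nh]$. So (i) follows from \eqref{eq:BDG} and Lemma~\ref{lem:kernel}. The kernels commute with $(1-A)^a$, and $\theta+a<1$, $\gamma+2a<1$. Hence the same argument gives $\|Y_n\|_{L^{2q}(\P;E_a)}\le CL$, and (ii) follows from (G$_L$).

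For (iii) let $e(t)=\E\|Z_t-X_t\|^2$ and $\rho=(1-\theta)/4$. Subtracting the mild equation for $X$ from \eqref{eq:Z} gives
\[
e(t)\le C_Lh^{2\rho}t^{-2\rho}+C_L\int_0^t(t-s)^{-\theta}e(s)\,ds
\]
with a constant $C_L$ which depends on $L$. The singular Gronwall lemma \cite[Lemma~7.1.1]{He} implies $e(t)\to0$.
\end{proof}

\section{Polynomial regularity estimates for discrete Kolmogorov equations}\label{sec:kolm}

In this section we bound the derivatives of the transition operators of the exponential Euler method with a very small step $\delta$. The bounds are uniform in $\delta$ and polynomial in $L$. Proposition~\ref{prop:short} treats one short time window, Proposition~\ref{prop:DF} exploits the nondegeneracy, and Corollary~\ref{cor:reg} combines the two.

\subsection{Setting}

Assume the setting in Subsection~\ref{sec:setting}. Let $\lambda\in(0,1]$ be a small number and define $\tau\in(0,1]$ by
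\[
L^2\tau^{1-\theta}=\lambda .
\]
We fix $\lambda$, independently of $L$, in Proposition~\ref{prop:DF}. Until then constants do not depend on $\lambda$. Let $\delta\in(0,\tau]$, $t_l=l\delta$ and $S=e^{\delta A}$. For an $\F_{t_l}$-measurable radonifying operator $g$ we write $g\beta_l=\int_{t_l}^{t_{l+1}}g\,dW_s$. Similarly, $\langle w,\beta_l\rangle=\int_{t_l}^{t_{l+1}}\langle w,dW_s\rangle_U$. Put $\beta=\beta_0$ and
\[
\Xi(f,g)=S(\delta f+g\beta),\qquad\Phi(x)=Sx+\Xi(F(x),B(x)),\qquad P\psi(x)=\E\,\psi(\Phi(x)).
\]
We have $\|\Xi(f,g)\|_{L^p(\P;E)}\le C_p\delta^{(1-\theta)/2}(\|f\|_{-\theta}+\|g\|_{\G_{-\theta/2}})$ and $L\delta^{(1-\theta)/2}\le1$. Therefore $\Phi\colon E\to L^p(\P;E)$ is of class $C^5$ for every $p$, and its derivatives of orders $1,\dots,5$ are bounded by $C_p$. It follows that $P$ maps $C^5_b$ into itself, and that the derivatives of $P\psi$ are given by the chain rule under the expectation.

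For $v\in E$ and $\alpha\in[0,1)$ let $|v|_\alpha=\|v\|_{-\alpha}+\delta^\alpha\|v\|$. Then
\begin{equation}\label{eq:normalpha}
|Sv|_\alpha\le C\|v\|_{-\alpha},\qquad\|S^lv\|\le C\,t_{l+1}^{-\alpha}|v|_\alpha\quad(0\le t_l\le1).
\end{equation}
Let $1\le k\le5$. We call $\alpha=(\alpha_1,\dots,\alpha_j)$, $j\ge1$, \emph{$k$-admissible} if either
\begin{itemize}
\item $j\le k$, at most two entries equal $\theta/2$, and the others vanish, or
\item $j\le k-1$ and $\alpha=(\theta,0,\dots,0)$.
\end{itemize}
We write $|\alpha|=\sum_i\alpha_i$ and define
\[
\NN_\alpha(\psi)=\sup_{x,v_1,\dots,v_j}\frac{|D^j\psi(x)(v_1,\dots,v_j)|}{|v_1|_{\alpha_1}\cdots|v_j|_{\alpha_j}},\qquad
[\psi]_k=\max\{\NN_\alpha(\psi):\alpha\text{ is $k$-admissible},\ |\alpha|=\theta\},
\]
with $[\psi]_1=0$. These quantities are finite for $\psi\in C^5_b$, because $|v|_\alpha\ge\delta^\alpha\|v\|$. By \eqref{eq:normalpha},
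\begin{equation}\label{eq:use}
\begin{split}
|D^j\psi(x)(Sf,v_2,\dots,v_j)|&\le C[\psi]_{j+1}\|f\|_{-\theta}\prod_{i\ge2}\|v_i\|,\\
|\tr D^j\psi(x)(Sg,Sg',v_3,\dots,v_j)|&\le C[\psi]_j\|g\|_{\G_{-\theta/2}}\|g'\|_{\G_{-\theta/2}}\prod_{i\ge3}\|v_i\| .
\end{split}
\end{equation}

Finally, for $x\in E$ we define the Markov chain with transition operator $P$ and its linearization by
\[
V_0=x,\qquad V_{l+1}=S\big(V_l+\delta F(V_l)+B(V_l)\beta_l\big),\qquad
J_l\eta=S\big(\eta+\delta F'(V_l)\eta+(B'(V_l)\eta)\beta_l\big),
\]
where $\eta$ is $\F_{t_l}$-measurable.

\subsection{Estimates on a short time window}

Let $z_i=y_i+Sg_i\beta$, $0\le i\le j\le4$, with deterministic $y_i\in E$ and $g_i\in\G_{-\theta/2}$. Gaussian integration by parts gives, for $w\in U$,
\begin{equation}\label{eq:IBP}
\begin{split}
\E\big[\langle w,\beta\rangle D^j\psi(z_0)(z_1,\dots,z_j)\big]
={}&\delta\,\E D^{j+1}\psi(z_0)(Sg_0w,z_1,\dots,z_j)\\
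&+\delta\sum_{i=1}^j\E D^j\psi(z_0)(z_1,\dots,Sg_iw,\dots,z_j),
\end{split}
\end{equation}
where $Sg_iw$ replaces $z_i$. Expanding $Sg\beta=\sum_i\langle e_i,\beta\rangle Sge_i$, we deduce
\begin{equation}\label{eq:IBP2}
\begin{split}
\E D^j\psi(z_0)(Sg\beta,z_2,\dots,z_j)
={}&\delta\,\E\tr D^{j+1}\psi(z_0)(Sg,Sg_0,z_2,\dots,z_j)\\
&+\delta\sum_{i=2}^j\E\tr D^j\psi(z_0)(Sg,z_2,\dots,Sg_i,\dots,z_j).
\end{split}
\end{equation}

\begin{lemma}[One step]\label{lem:step}
Let $\psi\in C^5_b$, $1\le k\le5$ and $x,v_1,\dots,v_k\in E$. Then
\[
D^k(P\psi)(x)(v_1,\dots,v_k)=\E D^k\psi(\Phi(x))\big(\Phi'(x)v_1,\dots,\Phi'(x)v_k\big)+O\Big(\delta L^2[\psi]_k\prod_i\|v_i\|\Big).
\]
For $k\le4$ the same holds with $Sv_1$ in place of $\Phi'(x)v_1$ and $[\psi]_{k+1}$ in place of $[\psi]_k$.
\end{lemma}

\begin{proof}
By Fa\`a di Bruno's formula, the left side is a sum over the partitions of $\{1,\dots,k\}$. The partition into singletons gives the main term. Any other partition has $j\le k-1$ blocks, one of which has at least two elements. By symmetry its contribution has the form
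\[
\E D^j\psi(\Phi(x))(\Xi(f,g),z_2,\dots,z_j).
\]
Here $f$ and $g$ are derivatives of $F$ and $B$ applied to the vectors of that block, and $z_2,\dots,z_j$ are the derivatives of $\Phi$ belonging to the other blocks.

We estimate the part $\delta Sf$ by the first line of \eqref{eq:use}. We estimate the part $Sg\beta$ by \eqref{eq:IBP2} and the second line of \eqref{eq:use}. Since the $z_i$ are bounded in every $L^p(\P;E)$ by $C_p$ times the product of the norms of their vectors, the contribution is $O(\delta L^2[\psi]_{j+1}\prod_i\|v_i\|)$. This proves the first claim. The second follows from the same estimate with $j=k$, because $\Phi'(x)v_1-Sv_1=\Xi(F'(x)v_1,B'(x)v_1)$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\alpha\in\{0,\theta/2\}$ and $t_l\le\tau$. If $\eta_i$, $i<l$, are adapted and satisfy $\|\eta_i\|_{L^5(\P;E)}\le m\,t_{i+1}^{-\alpha}$, then
\begin{equation}\label{eq:small}
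\Big\|\sum_{i<l}S^{l-1-i}(J_i-S)\eta_i\Big\|_{L^5(\P;E)}\le C\sqrt\lambda\;m\,t_{l+1}^{-\alpha}.
\end{equation}
If $\lambda$ is sufficiently small, the solution of $\eta_0=v$, $\eta_{i+1}=J_i\eta_i$ satisfies $\|\eta_l\|_{L^5(\P;E)}\le Ct_{l+1}^{-\alpha}|v|_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:BDG} and \eqref{eq:beta}, which applies because $2\alpha<1$, the left side of \eqref{eq:small} is at most
\[
CLm\Big[\sum_{i<l}\delta\,t_{l-i}^{-\theta}t_{i+1}^{-\alpha}+\Big(\sum_{i<l}\delta\,t_{l-i}^{-\theta}t_{i+1}^{-2\alpha}\Big)^{1/2}\Big]\le CL\tau^{(1-\theta)/2}m\,t_{l+1}^{-\alpha}.
\]
For the second claim, note that $\eta_l-S^lv$ is the sum in \eqref{eq:small}. Hence, by \eqref{eq:normalpha}, the finite number $m=\max_{t_l\le\tau}t_{l+1}^\alpha\|\eta_l\|_{L^5(\P;E)}$ satisfies $m\le C|v|_\alpha+C\sqrt\lambda\,m$.
\end{proof}

\begin{proposition}\label{prop:short}
Let $\lambda$ be sufficiently small. Then for $\psi\in C_b^5$, $1\le k\le5$, $k$-admissible $\alpha$ and $t_n\le\tau$,
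\[
\NN_\alpha(P^n\psi)\le C\,t_{n+1}^{-|\alpha|}\,\|\psi\|_{C^k}.
\]
\end{proposition}

\begin{proof}
Let $m$ be the maximum of $t_{n+1}^{|\alpha|}\NN_\alpha(P^n\psi)$ over all $k$-admissible $\alpha$ and all $n$ with $t_n\le\tau$. Then $m<\infty$ and $[P^n\psi]_k\le m\,t_{n+1}^{-\theta}$.

Fix such $n$ and $\alpha=(\alpha_1,\dots,\alpha_j)$. Fix also $x\in E$ and vectors with $|v_i|_{\alpha_i}=1$. Define $\eta^i_0=v_i$ and $\eta^i_{l+1}=J_l\eta^i_l$, with one exception: if $\alpha_1=\theta$, put $\eta^1_l=S^lv_1$. Lemma~\ref{lem:linear}, \eqref{eq:normalpha} and H\"older's inequality give $\E\prod_i\|\eta^i_l\|\le Ct_{l+1}^{-|\alpha|}$. Let
\[
H_l=D^j(P^{n-l}\psi)(V_l)(\eta^1_l,\dots,\eta^j_l).
\]
We apply Lemma~\ref{lem:step} to $P^{n-l-1}\psi$, conditionally on $\F_{t_l}$. In the exceptional case we use its second assertion, and then $j+1\le k$. In both cases we obtain
\[
|\E H_l-\E H_{l+1}|\le C\delta L^2m\,t_{n-l}^{-\theta}\,t_{l+1}^{-|\alpha|}.
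\]
Moreover, $|\E H_n|\le C\|\psi\|_{C^k}t_{n+1}^{-|\alpha|}$. Summing with \eqref{eq:beta} yields
\[
|D^j(P^n\psi)(x)(v_1,\dots,v_j)|=|H_0|\le C\big(\|\psi\|_{C^k}+L^2\tau^{1-\theta}m\big)t_{n+1}^{-|\alpha|}.
\]
Thus $m\le C\|\psi\|_{C^k}+C\lambda m$, which proves the claim for small $\lambda$.
\end{proof}

\subsection{Estimates on the whole time interval}

The next proposition is the only place where (N$_L$) is used.

\begin{proposition}\label{prop:DF}
One can fix $\lambda$, independently of $L$ and $\delta$, so that Proposition~\ref{prop:short} holds and so that, with $n=\lfloor\tau/\delta\rfloor$, for all $\psi\in C^5_b$ and $1\le k\le5$,
\[
|P^n\psi|_{C^k}\le\tfrac12|\psi|_{C^k}+CL^M\|\psi\|_{C^{k-1}} .
\]
\end{proposition}

\begin{proof}
Note that $\tau/2\le t_n\le\tau$. Fix $x\in E$ and unit vectors $v_1,\dots,v_k$.

\emph{Step 1: the control.} Let $\eps=\sqrt\lambda\,\tau^\theta$. By (N$_L$) and $\|S^lv_1\|\le C$ there are $\F_{t_l}$-measurable $U$-valued random variables $w_l$, $0\le l<n$, with
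\[
\|B(V_l)w_l-t_n^{-1}S^lv_1\|_{-\theta}\le C\eps\tau^{-1},\qquad\|w_l\|_U\le\Lambda:=CL\eps^{-q}\tau^{-1}.
\]
To make the choice measurable, double the constants and take the first element of a fixed dense sequence in $U$ which satisfies both inequalities. Define
\[
\zeta_0=v_1,\qquad\zeta_{l+1}=J_l\zeta_l-\delta SB(V_l)w_l .
\]
Since $\delta\sum_{i<l}S^{l-i}t_n^{-1}S^iv_1=\frac lnS^lv_1$, we have
\[
\zeta_l-\big(1-\tfrac ln\big)S^lv_1=\sum_{i<l}S^{l-1-i}(J_i-S)\zeta_i-\delta\sum_{i<l}S^{l-i}\big(B(V_i)w_i-t_n^{-1}S^iv_1\big).
\]
The last term has norm at most $C\eps\tau^{-1}\tau^{1-\theta}=C\sqrt\lambda$. Together with \eqref{eq:small} for $\alpha=0$ this shows, for small $\lambda$, that
\begin{equation}\label{eq:zeta}
\max_{l\le n}\|\zeta_l\|_{L^5(\P;E)}\le C,\qquad\|\zeta_n\|_{L^5(\P;E)}\le C\sqrt\lambda .
\end{equation}

\emph{Step 2: integration by parts.} For $2\le i\le k$ let $\eta^i_0=v_i$ and $\eta^i_{l+1}=J_l\eta^i_l$. Write $\eta_l$ for the list $\eta^2_l,\dots,\eta^k_l$, which is empty if $k=1$. The martingale $I_l=\sum_{i<l}\langle w_i,\beta_i\rangle$ satisfies $\|I_l\|_{L^5(\P)}\le C\Lambda$. Put
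\[
Q_l=D^k(P^{n-l}\psi)(V_l)(\zeta_l,\eta_l)+I_l\,D^{k-1}(P^{n-l}\psi)(V_l)(\eta_l).
\]
Fix $l<n$, let $\phi=P^{n-l-1}\psi$, and write $\E_l$ for the conditional expectation given $\F_{t_l}$. By \eqref{eq:IBP},
\begin{align*}
\E_l\big[\langle w_l,\beta_l\rangle D^{k-1}\phi(V_{l+1})(\eta_{l+1})\big]
&=\delta\,\E_lD^k\phi(V_{l+1})(SB(V_l)w_l,\eta_{l+1})+r_l,\\
r_l&=\delta\sum_{i=2}^k\E_lD^{k-1}\phi(V_{l+1})\big(\eta^2_{l+1},\dots,S(B'(V_l)\eta^i_l)w_l,\dots,\eta^k_{l+1}\big).
\end{align*}
The term containing $D^k\phi$ cancels the contribution of the control to $\zeta_{l+1}$. Hence
\[
\E_lQ_{l+1}=\E_lD^k\phi(V_{l+1})(J_l\zeta_l,\eta_{l+1})+I_l\,\E_lD^{k-1}\phi(V_{l+1})(\eta_{l+1})+r_l .
\]
We compare the first two terms with $Q_l$ by Lemma~\ref{lem:step}. For $k=1$ the second comparison is an identity and $r_l=0$. Proposition~\ref{prop:short} gives
\[
[\phi]_k\le Ct_{n-l}^{-\theta}\|\psi\|_{C^k},\qquad[\phi]_{k-1}\le Ct_{n-l}^{-\theta}\|\psi\|_{C^{k-1}}\quad(k\ge2).
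\]
For $k\ge2$ the index $(\theta/2,0,\dots,0)$ of length $k-1$ is $(k-1)$-admissible, so the same proposition gives $\E|r_l|\le C\delta L\Lambda\,t_{n-l}^{-\theta/2}\|\psi\|_{C^{k-1}}$. Using Lemma~\ref{lem:linear}, \eqref{eq:zeta} and H\"older's inequality, we arrive at
\[
|\E Q_{l+1}-\E Q_l|\le C\delta L^2t_{n-l}^{-\theta}\big(\|\psi\|_{C^k}+\Lambda\|\psi\|_{C^{k-1}}\big).
\]
The sum over $l<n$ is at most $C\lambda(\|\psi\|_{C^k}+\Lambda\|\psi\|_{C^{k-1}})$. By \eqref{eq:zeta},
\[
|\E Q_n|\le C\sqrt\lambda\,|\psi|_{C^k}+C\Lambda|\psi|_{C^{k-1}} .
\]
Since $Q_0=D^k(P^n\psi)(x)(v_1,\dots,v_k)$, we have proved
\[
|P^n\psi|_{C^k}\le C\sqrt\lambda\,|\psi|_{C^k}+C(1+\Lambda)\|\psi\|_{C^{k-1}} .
\]
Now fix $\lambda$ so small that also $C\sqrt\lambda\le\frac12$. Then $\tau^{-1}=CL^{2/(1-\theta)}$, and so $\Lambda\le CL^M$.
\end{proof}

\begin{corollary}\label{cor:reg}
For $\varphi\in C^5_b$, $\delta\le\min\{\tau,T\}$ and $t_j\le T$ we have
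\[
\|P^j\varphi\|_{C^5}\le CL^M\|\varphi\|_{C^5},\qquad[P^j\varphi]_5\le CL^M\,t_{j+1}^{-\theta}\,\|\varphi\|_{C^5}.
\]
\end{corollary}

\begin{proof}
Let $n=\lfloor\tau/\delta\rfloor$ and $b_k=\sup_{i\ge0}\|P^{in}\varphi\|_{C^k}$. As $P$ is a Markov operator, $b_0\le\|\varphi\|_{C^0}$. Iterating Proposition~\ref{prop:DF} and summing the geometric series gives $|P^{in}\varphi|_{C^k}\le|\varphi|_{C^k}+2CL^Mb_{k-1}$. Induction on $k$ yields $b_5\le CL^M\|\varphi\|_{C^5}$. Proposition~\ref{prop:short} with $\alpha=0$ extends this bound to all powers of $P$.

For $j\le n$ the second bound is contained in Proposition~\ref{prop:short}. For $j>n$ we apply that proposition to $P^n(P^{j-n}\varphi)$ and obtain
\[
[P^j\varphi]_5\le C\tau^{-\theta}\|P^{j-n}\varphi\|_{C^5}\le CL^M\|\varphi\|_{C^5}.
\]
This suffices because $t_{j+1}\le2T$.
\end{proof}

\section{Weak convergence rates for SEEs with bounded nonlinearities}\label{sec:bounded}

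In this section we prove the weak error estimate with a polynomial constant. Following \cite{JK}, we insert a process which has the coefficients of the scheme and, up to the small step $\delta$, the exact semigroup.

\subsection{Setting}

Assume the settings of Sections~\ref{sec:apriori} and~\ref{sec:kolm}, with $\delta=h/m$ for an integer $m$ so large that $\delta\le\tau$. Then $Z$ is constant on each interval $[t_j,t_{j+1})$. Define
\[
\bar Z_0=\xi,\qquad\bar Z_{t_{j+1}}=S\big(\bar Z_{t_j}+\delta F(Z_{t_j})+B(Z_{t_j})\beta_j\big).
\]
For $t\in\delta\N$ the variable $\bar Z_t$ is given by the right side of \eqref{eq:Z} with $K$ replaced by the kernels $\bar K$ of the exponential Euler method with step $\delta$. Since $\delta\le h$, these kernels also satisfy the bounds of Lemma~\ref{lem:kernel}.

\subsection{Weak distance between the scheme and its integrated counterpart}

\begin{lemma}\label{lem:distance}
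Let $\rho\in[0,1-\gamma)$ and $t\in\delta\N\cap(0,T]$. Let $G\in C^3(E\times E,\R)$ vanish on the diagonal, and let its derivatives of orders $1,2,3$ be bounded by $b$. Then
\[
|\E\,G(\bar Z_t,Z_t)|\le CL^Mb\,h^\rho t^{-\rho}.
\]
\end{lemma}

\begin{proof}
For $s<t$ put $f_s=K_{s,t}F(Z_s)$ and $g_s=K_{s,t}B(Z_s)$, and define $\bar f_s,\bar g_s$ in the same way with $\bar K$. By Lemmas~\ref{lem:kernel} and~\ref{lem:apriori}(ii),
\begin{align*}
\|f_s\|_{L^2(\P;E)}&\le CL^M(t-s)^{-\gamma},&\|f_s-\bar f_s\|_{L^2(\P;E)}&\le CL^Mh^\rho(t-s)^{-\gamma-\rho},\\
\|g_s\|_{\G_0}+\|\bar g_s\|_{\G_0}&\le CL(t-s)^{-\gamma/2},&\|g_s-\bar g_s\|_{\G_0}&\le CLh^\rho(t-s)^{-\gamma/2-\rho}.
\end{align*}
For $r\in[0,t]$ let $\Upsilon_r=K_t\xi+\int_0^r(f_s\,ds+g_s\,dW_s)$, and define $\bar\Upsilon_r$ analogously. Then $(\bar\Upsilon_t,\Upsilon_t)=(\bar Z_t,Z_t)$. Since $\gamma+\rho<1$,
\[
\int_0^r(t-s)^{-\gamma-2\rho}\,ds\le(t-r)^{-\rho}\int_0^t(t-s)^{-\gamma-\rho}\,ds\le C(t-r)^{-\rho}.
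\]
Hence \eqref{eq:BDG} and Lemma~\ref{lem:kernel} give
\[
\|\bar\Upsilon_r-\Upsilon_r\|_{L^2(\P;E)}\le CL^Mh^\rho(t-r)^{-\rho},\qquad r<t .
\]
We apply It\^o's formula to $G(\bar\Upsilon_r,\Upsilon_r)$. The initial value is $O(b\,h^\rho t^{-\rho})$ and the stochastic integral has mean zero. Because $G$ vanishes on the diagonal, $DG(y,y)(v,v)=0$ and $D^2G(y,y)((v,v),(v',v'))=0$. So the drift would vanish if $\bar\Upsilon_r,\bar f_r,\bar g_r$ were replaced by $\Upsilon_r,f_r,g_r$. Its modulus is therefore at most
\[
Cb\Big[\|\bar\Upsilon_r-\Upsilon_r\|\big(\|f_r\|+\|g_r\|_{\G_0}^2\big)+\|f_r-\bar f_r\|+\|g_r-\bar g_r\|_{\G_0}\big(\|g_r\|_{\G_0}+\|\bar g_r\|_{\G_0}\big)\Big].
\]
The expectation of this expression is at most $CL^Mb\,h^\rho(t-r)^{-\gamma-\rho}$. Integrating over $r\in[0,t]$ proves the claim.
\end{proof}

\subsection{Weak error estimate with a polynomial constant}

\begin{theorem}\label{thm:bounded}
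Assume \textup{(G$_L$)} and \textup{(N$_L$)}, and let $\rho\in[0,1-\gamma)$. There exist $C$ and $M$, independent of $L$, such that for all $h\in(0,T]$, $1\le n\le T/h$ and $\varphi\in C^5_b$,
\[
|\E\varphi(X_{nh})-\E\varphi(Y_n)|\le CL^M\|\varphi\|_{C^5}\,n^{-\rho}.
\]
\end{theorem}

\begin{proof}
We may assume $\|\varphi\|_{C^5}=1$. Let $t=nh=J\delta$. For $0\le j<J$ put $\psi_j=P^{J-1-j}\varphi$ and
\[
\Gamma_j(x,y)=\E\,\psi_j\big(Sx+\Xi(F(y),B(y))\big)-\psi_j(Sx),\qquad G_j(x,y)=\Gamma_j(x,y)-\Gamma_j(x,x).
\]
Conditioning on $\F_{t_j}$ shows that $\E\psi_j(\bar Z_{t_{j+1}})-\E(P\psi_j)(\bar Z_{t_j})=\E\,G_j(\bar Z_{t_j},Z_{t_j})$. This vanishes for $j=0$. Summing over $j$ gives
\begin{equation}\label{eq:telescope}
\E\varphi(\bar Z_t)-P^J\varphi(\xi)=\sum_{j=1}^{J-1}\E\,G_j(\bar Z_{t_j},Z_{t_j}).
\end{equation}
Let $z_r=Sx+r\,\Xi(F(y),B(y))$ for $r\in[0,1]$. Differentiating $\E\psi_j(z_r)$ in $r$ and using \eqref{eq:IBP2}, we get
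\[
\Gamma_j(x,y)=\delta\int_0^1\E\Big[D\psi_j(z_r)SF(y)+r\tr D^2\psi_j(z_r)\big(SB(y),SB(y)\big)\Big]dr .
\]
Now differentiate up to three times in $(x,y)$. Every resulting term is of one of two kinds. Either it contains $D^i\psi_j$ with $i\le4$ and one argument $Sf$, where $f$ is $F$ or a derivative of $F$. Or it contains $D^i\psi_j$ with $i\le5$ and a trace over two arguments $Sg,Sg'$, where $g$ and $g'$ are $B$ or derivatives of $B$. All other arguments are derivatives of $z_r$, which are bounded in every $L^p(\P;E)$ by $C_p$. By \eqref{eq:use} and Corollary~\ref{cor:reg}, the derivatives of $G_j$ of orders $1,2,3$ are thus bounded by
\[
C\delta L^2[\psi_j]_5\le CL^M\delta\,t_{J-j}^{-\theta}.
\]
Lemma~\ref{lem:distance} and \eqref{eq:beta} now bound \eqref{eq:telescope} by
\[
CL^Mh^\rho\sum_{j=1}^{J-1}\delta\,t_{J-j}^{-\theta}\,t_j^{-\rho}\le CL^Mh^\rho t^{-\rho}=CL^Mn^{-\rho}.
\]
Lemma~\ref{lem:distance} with $G(x,y)=\varphi(y)-\varphi(x)$ gives the same bound for $\E\varphi(Y_n)-\E\varphi(\bar Z_t)$. Hence $|\E\varphi(Y_n)-P^J\varphi(\xi)|\le CL^Mn^{-\rho}$, uniformly in $\delta=h/m$. Finally, Lemma~\ref{lem:apriori}(iii), applied to the exponential Euler method with step $\delta$, shows that $P^J\varphi(\xi)\to\E\varphi(X_t)$ as $m\to\infty$.
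\end{proof}

\section{Weak convergence rates for SEEs with polynomially growing nonlinearities}\label{sec:general}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:bounded}. Truncation is used only in the proof; the scheme \eqref{eq:scheme} is left unchanged.

\subsection{Setting}

Assume (G), (N) and (M). The $p_0$-th power of the $L^{p_0}$-norm defines a continuous polynomial on $E$ which is comparable to $\|x\|^{p_0}$. Hence there are $c_0>1$ and a smooth function $\chi\colon E\to[0,1]$ with bounded derivatives such that $\chi(x)=1$ for $\|x\|\le1$ and $\chi(x)=0$ for $\|x\|\ge c_0$. For $R\ge1$ let
\[
\pi_R(x)=\chi(x/R)\,x,\qquad F_R=F\circ\pi_R,\qquad B_R=B\circ\pi_R .
\]
Then $\|\pi_R(x)\|\le c_0R$ and $\|\pi_R(x)\|_a\le\|x\|_a$. The derivatives of $\pi_R$ of orders $1,\dots,5$ are bounded uniformly in $R$. Therefore $F_R$ and $B_R$ satisfy (G$_L$) and (N$_L$) with $L=CR^q$.

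Let $X^R$ and $Y^R$ be the solution and the scheme for these coefficients. By local uniqueness, $X^R=X$ almost surely on $\{\sup_{t\le T}\|X_t\|\le R\}$. By induction on $n$, $Y^R=Y$ almost surely on $\{\max_{n\le N}\|Y^R_n\|\le R\}$. From now on constants may also depend on $\eps$ and on the moments in (M).

\subsection{Exit probabilities and proof of the main result}

We may assume $\eps<1-\gamma$. Put $\nu=\eps/4$ and $\rho=1-\gamma-\nu$, and let $M$ be the exponent in Theorem~\ref{thm:bounded}. Choose $\kappa_0>0$ with $\kappa_0qM\le\nu$ and $\kappa_0q\le\nu(1-\theta)/4$, and let $R=N^{\kappa_0}$. Then
\begin{equation}\label{eq:L}
L^M\le CN^\nu,\qquad L\le CN^{\nu(1-\theta)/4}.
\end{equation}

\begin{lemma}\label{lem:exit}
For all $N\in\N$ we have $\P\big(\max_{n\le N}\|Y^R_n\|>R\big)\le CN^{-(1-\gamma-\eps)}$.
\end{lemma}

\begin{proof}
It suffices to consider large $N$. We first reduce the maximum to a sparse grid. Let $\ell=\lceil N^{1-\nu}\rceil$ and $m(n)=\ell\lfloor n/\ell\rfloor$, so that $(n-m(n))h\le TN^{-\nu}$. By Lemma~\ref{lem:apriori}(i) and \eqref{eq:L},
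\[
\|Y^R_n-S_h^{n-m(n)}Y^R_{m(n)}\|_{L^p(\P;E)}\le C_pN^{-\nu(1-\theta)/4}.
\]
Take $p$ large and use Markov's inequality and a union bound. Outside an event of probability at most $C/N$, all these differences then have norm at most $1$.

Let $c_1\ge1$ bound $\|S_h^n\|_{L(E)}$ for all $h$ and $n\le T/h$. For large $N$ we have $R\ge2c_0c_1$ and $\|\xi\|\le R/(2c_1)$. Outside the exceptional event, $\max_n\|Y^R_n\|>R$ therefore implies that $\|Y^R_m\|>R/(2c_1)$ for some $m\in\ell\N$ with $m\le N$. There are at most $N^\nu$ such indices.

Let $r=R/(2c_0c_1)\ge1$ and $\psi=1-\chi(\cdot/r)$. Then $\|\psi\|_{C^5}\le C$ and
\[
\mathbf 1_{\{\|x\|>R/(2c_1)\}}\le\psi(x)\le\mathbf 1_{\{\|x\|>r\}}.
\]
For each of the indices $m$ we have $m\ge N^{1-\nu}$. Theorem~\ref{thm:bounded} and \eqref{eq:L} thus give
\[
\P\big(\|Y^R_m\|>R/(2c_1)\big)\le\E\psi(X^R_{mh})+CL^Mm^{-\rho}\le\P\Big(\sup_{t\le T}\|X_t\|>r\Big)+CN^{\nu-\rho(1-\nu)}.
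\]
By (M), the first term on the right is at most $CN^{-2}$. Summing over $m$ proves the lemma, because $2\nu-\rho(1-\nu)\le3\nu-\rho=-(1-\gamma-\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i) we write
\begin{align*}
|\E\varphi(X_T)-\E\varphi(Y_N)|\le{}&|\E\varphi(X^R_T)-\E\varphi(Y^R_N)|\\
&+2\|\varphi\|_{C^0}\Big[\P\Big(\sup_{t\le T}\|X_t\|>R\Big)+\P\Big(\max_{n\le N}\|Y_n^R\|>R\Big)\Big].
\end{align*}
By Theorem~\ref{thm:bounded} and \eqref{eq:L}, the first term is at most $C\|\varphi\|_{C^5}N^{\nu-\rho}$. The two probabilities are bounded by (M) and Lemma~\ref{lem:exit}. This proves (i).

For (ii) let $r=N^\kappa$, $\varphi_r=\varphi\cdot\chi(c_0\,\cdot/r)$ and $\psi_r=1-\chi(c_0^2\,\cdot/r)$. Then $\|\varphi_r\|_{C^5}\le Cr^{q'}$, $\|\psi_r\|_{C^5}\le C$, and
\[
|\varphi(x)\mathbf 1_{\{\|x\|\le r\}}-\varphi_r(x)|\le Cr^{q'}\psi_r(x).
\]
Apply (i), with $\eps/2$ in place of $\eps$, to $\varphi_r$ and to $\psi_r$. By (M), both $\E\psi_r(X_T)$ and $\E|\varphi(X_T)-\varphi_r(X_T)|$ decay faster than any power of $N$. Since $r^{q'}\le N^{\eps/2}$, the claim follows.
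\end{proof}

\section{Verification of the assumptions in the examples}\label{sec:examples}

In this section we check (G), (N) and (M) for the equations of the introduction. In each case $\gamma$ can be taken arbitrarily close to its limiting value, and neither the solution nor the scheme depends on this choice.

\subsection{Equations driven by space-time white noise}

\begin{proof}[Proof of Corollary~\ref{cor:1d}]
Let $m=1$ for \eqref{eq:burgers} and $m=2$ for \eqref{eq:KS} and \eqref{eq:CHC}, so that $A=-(-\partial_x^2)^m$. Choose $s\in(0,\frac18)$ and an even integer $p>1/s$. Put $U=L^2(\T)$ and $E=H^{s,p}(\T)\subset C(\T)$. Then $E_r=H^{s+2mr,p}$, and $\varphi$ restricts to an element of $C^5_b$. We choose
\[
\gamma=\theta=\tfrac12+2s,\quad a=0\quad(m=1);\qquad
\gamma=\tfrac14+s,\quad\theta=\tfrac12+\tfrac s4,\quad a=\tfrac{1-s}4\quad(m=2).
\]

\emph{Conditions \textup{(G)} and \textup{(N)}.} In all three cases $F$ is a continuous polynomial from $C(\T)$ to $H^{-m,p}\subset E_{-\theta}$. For $m=2$, the space $E_a=H^{1,p}$ is an algebra, so $F$ maps it polynomially into $H^{-1,p}\subset E_{-\gamma}$. The embedding of $L^2$ into $H^{-1/2-s,p}=E_{-\gamma/2}$ is radonifying. By the ideal property, multiplication by $f\in C(\T)$ has $\G_{-\gamma/2}$-norm at most $C\|f\|_\infty$. The map $u\mapsto\sigma(u)$ is of class $C^5$ on $C(\T)$ with bounded derivatives, so (G) holds. Condition (N) holds with $w=v/\sigma(x)$.

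\emph{Condition \textup{(M)}.} The truncated equations of Section~\ref{sec:general} define a maximal local solution $u$. Let $T_R$ be the minimum of $T$ and the first time at which $\|u_t\|>R$. It suffices to bound all moments of $\sup_{t\le T_R}\|u_t\|$ uniformly in $R$. Below, $u$ is stopped at $T_R$, and differential inequalities refer to times before $T_R$. For $t_0\in[0,T)$ let
\[
z_t=\int_{t_0}^t\mathbf 1_{\{r\le T_R\}}\,e^{(t-r)A}B(u_r)\,dW_r,\qquad\Theta=1+\sup_{t_0\le t\le T}\|z_t\|,\qquad v=u-z .
\]
The coefficient $B$ is bounded in $\G_{-\gamma/2}$, and the constant $C_p$ in \eqref{eq:BDG} is $O(\sqrt p)$ \cite{Se}. The factorization formula therefore gives $\E[\Theta^n\,|\,\F_{t_0}]\le(C\sqrt n)^n$ for all $n\in\N$. Hence
\begin{equation}\label{eq:gauss}
\E\big[\exp(c_*\Theta^2)\,\big|\,\F_{t_0}\big]\le C
\end{equation}
with $c_*>0$ and $C$ independent of $R$ and $t_0$.

Consider first \eqref{eq:burgers} and \eqref{eq:KS}. We test the equation for $v$ with $v$ and use
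\[
\tfrac12\langle\partial_xv,(v+z)^2\rangle=\langle\partial_xv,vz+\tfrac12z^2\rangle .
\]
Young's inequality gives $\frac d{dt}\|v\|_{L^2}^2\le C\Theta^2\|v\|^2_{L^2}+C\Theta^4$. Thus
\[
\sup_{t_0\le t\le t_0+d}\|u_t\|_{L^2}\le Ce^{Cd\Theta^2}\big(\|u_{t_0}\|_{L^2}+\Theta^2\big).
\]
Given $n$, choose $d>0$ with $nCd\le c_*/2$ and apply \eqref{eq:gauss} on successive intervals of length $d$. This bounds $\E\sup_t\|u_t\|^n_{L^2}$.

Now take $t_0=0$ and use the mild formulation. For \eqref{eq:burgers} we have
\[
\|\partial_xe^{tA}\|_{L(L^1,L^{2p})}\le Ct^{-1+1/(4p)},\qquad\|\partial_xe^{tA}\|_{L(L^p,E)}\le Ct^{-(1+s)/2}.
\]
These estimates bound first $\sup_t\|u_t\|_{L^{2p}}$ and then $\sup_t\|u_t\|$ by polynomials in $\Theta$ and $\sup_t\|u_t\|_{L^2}$. For \eqref{eq:KS} the same follows directly from
\begin{equation}\label{eq:kernel4}
\|\partial_x^je^{-t\partial_x^4}\|_{L(L^1,E)}\le Ct^{-(3+s)/4},\qquad j=1,2 .
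\end{equation}

For \eqref{eq:CHC} take $t_0=0$ and let $f(y)=y^3-y$. The spatial mean $\bar v$ of $v$ is constant in time. Testing with $(-\partial_x^2)^{-1}(v-\bar v)$ gives
\[
\tfrac12\tfrac d{dt}\|v-\bar v\|^2_{\dot H^{-1}}\le-\langle f(v+z),v-\bar v\rangle\le-\tfrac12\|v\|^4_{L^4}+C\Theta^4 ,
\]
so that $\int_0^{T_R}\|v\|_{L^4}^4\,dt\le C\Theta^4$. Next we test with $v$. We use $\langle\partial_x^2v,f(v)\rangle\le\|\partial_xv\|^2_{L^2}$ and $\|f(v+z)-f(v)\|^2_{L^2}\le C\Theta^2\|v\|^4_{L^4}+C\Theta^6$, and obtain
\[
\sup_{t\le T_R}\|v\|^2_{L^2}+\int_0^{T_R}\|v\|^2_{H^2}\,dt\le C\Theta^6 .
\]
Since $\|v\|_\infty\le C\|v\|_{L^2}^{3/4}\|v\|_{H^2}^{1/4}$, the norm of $f(u)$ in $L^8(0,T_R;L^1)$ is at most $C\Theta^9$. The right side of \eqref{eq:kernel4} belongs to $L^{8/7}(0,T)$, and so $\sup_t\|u_t\|\le C\Theta^9$.

Thus (M) holds in all three cases. The corollary follows from Theorem~\ref{thm:main} with $s$ small.
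\end{proof}

\subsection{Navier--Stokes equations}

\begin{proof}[Proof of Corollary~\ref{cor:NS}]
Let $E=\mathbb H^1$, so that $E_r=\mathbb H^{1+2r}$. Choose $\gamma\in(0,\frac12)$ and put $\theta=(1+\gamma)/2$, $a=\frac12-\gamma$ and $b=2/(1+\gamma)<2$. We use the embeddings $L^b\subset H^{-\gamma}$, $W^{1,b}\subset H^{1-\gamma}$, and $H^1\subset L^n$ for $n<\infty$.

\emph{Condition \textup{(G)}.} The map $(u,v)\mapsto u\cdot\nabla v$ is bounded from $H^1\times H^1$ to $L^b$. So $F$ is a continuous quadratic map into $E_{-\theta}=\mathbb H^{-\gamma}$. As $H^{2-2\gamma}$ is an algebra, $F(u)=-\Pi\operatorname{div}(u\otimes u)$ is also a continuous quadratic map from $E_a$ to $E_{-\gamma}=\mathbb H^{1-2\gamma}$.

By the chain rule and H\"older's inequality, $u\mapsto g(u)$ is smooth from $H^1$ to $W^{1,b}$, and each derivative is $O(1+\|u\|)$. Multiplication by a Fourier mode of frequency $j\in\mathbb Z^2$ has norm $O(1+|j|)$ on $W^{1,b}$ and on $H^1$. Moreover, $\sum_j(1+|j|)^{2-2k}<\infty$. Hence the operator $w\mapsto\Pi[f\,\mathsf Qw]$ has $\G_{-\gamma/2}$-norm at most $C\|f\|_{W^{1,b}}$ and $\G_0$-norm at most $C\|f\|_{H^1}$. This proves (G).

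\emph{Condition \textup{(M)}.} The last bound shows that $\|B(u)\|_{\G_0}\le C(1+\|u\|)$. In addition, $B$ is globally Lipschitz from $\mathbb H^0$ to the Hilbert--Schmidt operators into $\mathbb H^0$. The standard Galerkin construction therefore gives a unique solution with paths in $C([0,T];\mathbb H^1)\cap L^2(0,T;\mathbb H^2)$; cf.\ \cite{BM}. On the torus, $\langle u\cdot\nabla u,\Delta u\rangle=0$. It\^o's formula for $\|\nabla u\|^2_{L^2}$, the Burkholder--Davis--Gundy inequality and Gronwall's lemma then give (M).

\emph{Condition \textup{(N)}.} Given $x,v\in E$ with $\|v\|\le1$, let $y=g(x)^{-1}v$. Then $\|y\|_{L^2}\le C$ and $\|y\|_{H^{1/2}}\le C\|y\|_{W^{1,b}}\le C(1+\|x\|)$. Let $y_n$ be the projection of $y$ onto the frequencies $|j|\le n$, and put $w=\mathsf Q^{-1}y_n$. Then $\|w\|_U\le Cn^k$ and
\[
\|B(x)w-v\|_{-\theta}=\|\Pi[g(x)(y_n-y)]\|_{-\theta}\le C\|g(x)\|_{L^{2/\gamma}}\|y_n-y\|_{L^2}\le C(1+\|x\|)^2n^{-1/2}.
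\]
Taking $n$ of order $\eps^{-2}(1+\|x\|)^4$ proves (N). The corollary follows from Theorem~\ref{thm:main} with $\gamma$ small.
\end{proof}

\section{Lower bounds for weak errors}

In this section we show that, in the generality of Theorem~\ref{thm:main}, the exponent cannot be improved and condition (N) cannot be omitted.

\subsection{Optimality of the exponent}\label{sec:sharp}

Let $\gamma_0\in[0,1)$ and let $E=U$ be a Hilbert space with orthonormal basis $(e_n)_{n\in\N}$. Let $F=0$, $\xi=0$, and
\[
Ae_n=-\pi^2n^2e_n,\qquad Be_n=(\pi n)^{\gamma_0-1/2}e_n,\qquad\varphi(x)=\exp(-\|x\|^2).
\]
It is proved in \cite[Section~9 of the first arXiv version]{JK} that the weak errors of the linear-implicit and exponential Euler methods are then at least $c'N^{-(1-\gamma_0)}$ for some $c'>0$. Conditions (G) and (M) hold with $a=0$ and every $\gamma=\theta\in(\gamma_0,1)$. Condition (N) holds with $w=B^{-1}\sum_{i\le n}\langle v,e_i\rangle e_i$ and $n$ of order $\eps^{-1/(2\theta)}$. Letting $\gamma_0\uparrow\gamma$ shows that no exponent larger than $1-\gamma$ is possible in Theorem~\ref{thm:main}.

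\subsection{Failure of polynomial rates for degenerate noise}

Hairer, Hutzenthaler \& Jentzen~\cite{HHJ} discovered that the Euler method for an equation with smooth coefficients may converge more slowly than any power of the step size. The following elementary example shows this within the class defined by (G) and (M).

\begin{proposition}\label{prop:counter}
Let $E=\R^4$, $U=\R$, $A=0$, $S_h=\mathrm{Id}$, $T=1$, $\xi=0$, and
\[
F(x)=\big(1,\;x_1,\;0,\;\tfrac12x_1^2-x_2+x_3^4\tanh x_4\big),\qquad B(x)w=(0,0,w,0),\qquad\varphi(x)=1-e^{-x_4^2}.
\]
Then \textup{(G)} and \textup{(M)} hold with $\gamma=0$. There exist $c',C>0$ such that for all even $N\ge32$,
\[
\E\varphi(Y_N)-\E\varphi(X_1)\ge c'\exp\big(-C\sqrt{\ln N}\big).
\]
\end{proposition}

\begin{proof}
The solution is $X_t=(t,t^2/2,W_t,0)$. So (M) holds and $\varphi(X_1)=0$, while (G) is clear. The first three components of $Y_n$ are $nh$, $h^2n(n-1)/2$ and $W_{nh}$. The fourth component $y_n$ therefore satisfies
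\[
y_0=0,\qquad y_{n+1}=y_n+\tfrac12nh^3+hW_{nh}^4\tanh y_n .
\]
This sequence is nonnegative and nondecreasing, and $y_{N/2}\ge h/32$.

Consider the event that $W_t\ge2(\ln N)^{1/4}$ for all $t\in[\frac12,1]$. Since $\tanh y\ge y/2$ on $[0,1]$, on this event we have $y_{n+1}\ge(1+8h\ln N)y_n$ whenever $n\ge N/2$ and $y_n\le1$. For $N\ge32$ we have $(1+8h\ln N)^{N/2}\ge N^2$. Hence $y_N\ge1$, and so $\varphi(Y_N)\ge1-e^{-1}$. The probability of the event is at least
\[
\P\big(W_{1/2}\ge2(\ln N)^{1/4}+1\big)\;\P\Big(\min_{t\le1/2}W_t\ge-1\Big)\ge c'\exp\big(-C\sqrt{\ln N}\big).
\]
Since $\varphi\ge0$, the claim follows.
\end{proof}

\end{document}
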